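\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Aperiodic quantum spin chains: Exact and non-universal bulk exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aperiodic couplings with a wandering exponent $\omega>0$ are a relevant
perturbation of the quantum Ising chain. Here we prove a decimation rule for the
local magnetization which holds at any strength of the modulation. It gives the
bulk exponents $x_m$ and $\beta$ exactly for all the $k$-letter generalizations
of the Rudin-Shapiro sequence with $k\ge5$. For another relevant sequence both
exponents vary continuously with a ratio of couplings, so that not even the
substitution rule fixes the universality class. In all these chains the relation
$\beta=\nu x_m$ with $\nu=1/(1-\omega)$ fails, because an effective bond and an
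effective field remain in competition at every scale of the critical system.
\end{abstract}

\maketitle

Fluctuating interactions can change a one-dimensional quantum phase transition
completely. The standard example is the chain
\be
H=-\sum_l J_l\sigma^x_l\sigma^x_{l+1}-\sum_l h_l\sigma^z_l ,
\ee
whose random version was solved by Fisher \cite{fisher} by decimation of the
strongest couplings \cite{ma}. The $J_l$ may instead follow a substitution
sequence. If one substitution multiplies lengths by $\Lambda$ and the accumulated
fluctuation of $\ln J$ by $\theta$, the wandering exponent is
$\omega=\ln\theta/\ln\Lambda$. The modulation is relevant for $\omega>0$
\cite{luck}. Coupling-dependent exponents are familiar from the marginal case
$\omega=0$ \cite{marginal}.

Igl\'oi, Karevski and Rieger \cite{ikr,ikrlong} studied the $k$-general
sequences. These have letters ${\bf A}_1,\dots,{\bf A}_k$ and the rule
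\be
{\bf A}_i\to{\bf A}_{i-1}{\bf A}_{i+1}\quad(i\le k/2),\qquad
{\bf A}_i\to{\bf A}_{i+1}{\bf A}_{i-1}\quad(i>k/2),
\ee
with ${\bf A}_0={\bf A}_1$ and ${\bf A}_{k+1}={\bf A}_k$. The coupling is
$\lambda$, $1$ or $1/\lambda$ according as $i$ is below, at or above $(k+1)/2$,
and $\omega_k=\log_2[2\cos(\pi/k)]$. They found the surface exponent $1-\omega$
by a scaling argument, and estimated the bulk exponent $x_m=0.160(5)$ numerically
for the Rudin-Shapiro case $k=4$. Later Oliveira Filho, Faria and Vieira
\cite{ofv} applied perturbative decimation to the Rudin-Shapiro chain and to a
two-letter family. For the relevant members of that family they obtained
coupling-independent exponents obeying $\beta=x_m/(1-\omega)$. We know of no
determination of the bulk magnetic exponents for $k\ge5$.

Several questions remain. Is decimation correct when the modulation is weak? What
happens when a bond and a field stay comparable at all scales, as they can in a
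deterministic chain? And does a relevant sequence determine its exponents at all?

We answer these questions for homogeneous fields $h=e^{-\delta}$, the critical
point being at $\delta=0$. Let $m_j(I)$ be the ground-state value of $\sigma^x_j$
on $I=[s,t]$ with $\sigma^x_s=\sigma^x_t=1$. Let $[\cdot]_{\rm av}$ be the average
over the positions $j$ in the sequence. We prove
\be
\big[m_j([j-L,j+L])\big]_{\rm av}\asymp L^{-x_m}\quad(\delta=0),\qquad
\big[m_j(\mathbb Z)\big]_{\rm av}\asymp\delta^{\beta}\quad(\delta\to0^+),
\label{defs}
\ee
where $\asymp$ means that the ratio stays between two positive constants, with
the following exponents. {\it For every $k\ge5$ and every $\lambda\ne1$,}
\be
x_m=-\log_2\cos\varphi_k,\qquad
\beta=x_m+\frac{\omega_k}{1-\omega_k}\,(1-\omega_{k+4}),
\label{resk}
\ee
{\it where $\varphi_k$ is the smallest positive root of}
\be
\cos\frac{(k+4)\varphi}{2}+\Big(1-\frac1{\sqrt2}\Big)\cos\frac{k\varphi}{2}=0 .
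\label{root}
\ee
Our second model is the four-letter sequence
\be
{\bf A}\to{\bf AA\bar AB\bar AAA},\qquad{\bf B}\to{\bf AB\bar AB\bar AAA},
\label{seven}
\ee
completed by exchanging barred and unbarred letters. We give
${\bf A},{\bf B},\bar{\bf A},\bar{\bf B}$ the couplings
$\lambda_1,\lambda_2,1/\lambda_1,1/\lambda_2$. Here $\omega=\log_73>0$. {\it For
all $\lambda_1\lambda_2>1$, with $r=\lambda_2/\lambda_1$,}
\be
x_m=1-\log_7\Big(4+\frac{2r}{\sqrt{1+4r^2}}\Big),\qquad
\beta=x_m+\frac{\omega}{1-\omega}\,(1-\log_75).
\label{res7}
\ee
In the following we derive an exact formula for $m_j$, turn it into a decimation
rule with controlled errors, and then solve this rule for the two models.

First, we consider arbitrary positive couplings. Write them in terms of positive
{\it masses}:
\be
J_l=(b_la_{l+1})^{-1/2},\qquad h_l=(a_lb_l)^{-1/2}.
\ee
For a frequency $u>0$ define the maps $E_a(y)=1/(ua+1/y)$ and $E_b(y)=y+ub$. The
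parts of the chain to the left and to the right of $j$ are described by the
continued fractions
\be
G(u)=E_{a_j}E_{b_{j-1}}\cdots E_{b_s}(0),\qquad
\Phi(u)=E_{b_j}E_{a_{j+1}}\cdots E_{a_t}(\infty).
\ee

The Jordan-Wigner transformation \cite{lsm} gives
$H=-i\sum K_{ll'}\gamma_l\gamma'_{l'}$, $s\le l,l'<t$, with Majorana operators
such that $i\gamma_l\gamma'_l=\sigma^x_l\sigma^x_{l+1}$. The matrix $K$ is
bidiagonal, $K_{ll}=J_l$ and $K_{l-1,l}=h_l$; the signs of the off-diagonal
entries are immaterial. With $T=K^TK$, the ground-state matrix
$\langle i\gamma_l\gamma'_{l'}\rangle$ is $KT^{-1/2}=(K^T)^{-1}T^{1/2}$. Its
determinant is $+1$, so the ground state has $\sigma^x_t=\sigma^x_s$, as required.
Split the indices into block 1 ($l<j$) and block 2 ($l\ge j$), and call the
diagonal blocks of $K$ $K_1$ and $K_2$. Wick's theorem and the triangular form of
$K$ give
\be
m_j=\det(T^{1/2})_{11}\big/\det K_1 .
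\label{chm}
\ee
The analogue of (\ref{chm}) for the layered classical model is due to Chelkak,
Hongler and Mahfouf \cite{chm}.

Let $e$ be the last unit vector of block 1. Expanding the tridiagonal resolvents
in continued fractions, one has $a_jG=u\,e^T(K_1K_1^T+u^2)^{-1}e$ and
$b_j/\Phi=u[(K_2^TK_2+u^2)^{-1}]_{jj}$. Hence
\be
G(u)=\sum_i\frac{\rho_i\,u}{u^2+\epsilon_i^2},\qquad\rho_i>0,
\label{poles}
\ee
where the $\epsilon_i$ are the singular values of $K_1$. Conversely, by
Stieltjes' theorem \cite{gk}, every finite sum (\ref{poles}) with
$\rho_i,\epsilon_i>0$ is the $G$ of a finite chain. Elimination of block 2 gives
\[
[(T+u^2)^{-1}]_{11}=\Big(K_1^TK_1+u^2-\frac{K_1^Tee^TK_1}{1+ua_j\Phi}\Big)^{-1}.
\]
We invert this rank-one perturbation in the eigenbasis of $K_1^TK_1$ and insert it
into $T^{1/2}=\frac2\pi\int_0^\infty[1-u^2(T+u^2)^{-1}]\,du$. Then (\ref{chm})
becomes
\be
m_j=\det(1-Q),\qquad Q=\frac2\pi\int_0^\infty\frac{\xi\xi^T}{\Phi+G}\,du,\qquad
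\xi_i=\frac{\sqrt{u\rho_i\epsilon_i}}{u^2+\epsilon_i^2}.
\label{Q}
\ee
The diagonal matrix $D_{ii}=\epsilon_i/(u^2+\epsilon_i^2)$ satisfies
$\xi^TD^{-1}\xi=G$, and therefore
\be
\xi\xi^T\le GD,\qquad\frac2\pi\int_0^\infty D\,du=1 .
\label{D}
\ee

It follows that $0\le Q\le1$ and that {\it $m_j$ increases with $\Phi$}. If a
change of $\Phi$ alters $G/(\Phi+G)$ by at most $\eta$ for all $u$, then $Q$
changes by at most $\eta$ in norm. Thus {\it $m_j$ changes by at most $\ell\eta$},
where $\ell=t-s$. Reflecting the chain exchanges $\Phi$ and $1/G$, so both
statements also hold for $1/G$. In particular $m_j(I)$ decreases when $I$ grows,
as is known from the Griffiths inequalities.

Put $A_L=\sum_{l\le j}a_l$, $A_R=\sum_{l>j}a_l$, $B_L=\sum_{l<j}b_l$ and
$B_R=\sum_{l\ge j}b_l$, the sums running over the masses of $I$. Then
\[
ub_j+\frac1{uA_R}\le\Phi\le uB_R+\frac1{uA_R},
\]
and similarly for $1/G$. The lower bound follows by dropping the $b_l$ with $l>j$,
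and the upper bound by induction from $E_a(y+y')\le y+E_a(y')$. Both bounds
describe a single spin between two fixed ones, whose magnetization is
$F((J+J')/h)$ with $F(y)=y/\sqrt{1+y^2}$. We obtain
\be
F\big(\sqrt{b_j/B_L}+\sqrt{a_j/A_R}\,\big)\le m_j\le
F\big(\sqrt{B_R/B_L}+\sqrt{A_L/A_R}\,\big).
\label{bounds}
\ee

We shall need two properties of the continued fractions. The maps $E_a$ and $E_b$
have the matrices $\left(\begin{smallmatrix}1&0\\ua&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&ub\\0&1\end{smallmatrix}\right)$. Each entry of a
product $\Pi$ of them is a sum over alternating subwords of the masses. Let $A$
and $B$ be the total masses of the two kinds in $\Pi$.

(i) {\it Merging.} Suppose that $\eta=u^2\sum ba<1$, the sum being over the pairs
in which $b$ precedes $a$. Group each subword into such pairs. This shows that
every entry of $\Pi$ lies between $1-\eta$ and $(1-\eta)^{-1}$ times that of
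$E_AE_B$. The same holds with $a$ and $b$ exchanged. As all entries are positive,
relative errors add at most under composition.

(ii) {\it Screening.} Since $\det\Pi=1$, the values $\Pi(y)$ for
$0\le y\le\infty$ differ at most by the factor
$1+1/(\Pi_{12}\Pi_{21})\le1+1/(u^2AB)$.

Next we turn to the decimation rule. For a homogeneous field we divide $H$ by $h$
and take $a_l=e^{-2S_l}$, $b_l=e^{2S_l}$, where $S$ is the walk with steps
$S_{l+1}-S_l=\ln(J_l/h)$. Decimation is known to be a coarsening of the extrema of
such a walk \cite{dmf}. We describe the geometry by a reference walk $S^0$, and
all heights refer to it unless we say otherwise.

Suppose that $S^0$ has valleys and peaks $\dots<p_c<q_c<p_{c+1}<\dots$, which cut
it into {\it rises} $[p_c,q_c]$ and {\it falls} $[q_c,p_{c+1}]$. Each of these
segments has its extreme heights at its ends, has height at least
$\Gamma+6\Delta$, and never moves against its direction by more than $\Gamma$. We
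assume that the steps of $S^0$, and the variation of $S-S^0$ on the interval
considered, are at most $\Delta/10$. A quantity is called {\it negligible} if it
is $O(\ell^Ce^{-\Delta/C})$ for a constant $C$, and $\approx$ denotes equality up
to a negligible relative error.

The {\it core} of rise $c$ extends from the first site of the preceding fall that
is within $\Delta$ of the valley to the last site of the following fall that is
within $\Delta$ of the peak. Different cores are disjoint. If $j$ is in no core,
we apply the upper bound (\ref{bounds}) to the fall containing $j$. Both ratios
are negligible, and so is $m_j(I)$ for every $I$ containing that fall.

We call $I=[s,t]$ {\it admissible} if $s$ lies on a fall, at least
$\Gamma+4\Delta$ above its valley, and $t$ lies on a later fall, at least
$\Gamma+4\Delta$ below its peak. The end masses $b_s$ and $a_t$ may be enlarged
arbitrarily. Let $I_c=[s_c,t_c]$ be the smallest admissible interval containing
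rise $c$, with its original masses. The {\it effective chain} of $I$ has one spin
for each rise, fixed spins at its ends, and the masses
\be
A_c=\sum_{q_{c-1}<l\le q_c}a_l,\qquad B_c=\sum_{p_c\le l<p_{c+1}}b_l ,
\ee
where the sums are restricted to $I$. The decimation rule states that {\it for
admissible $I$ and $j$ in the core of a rise $c\subset I$,}
\be
m_j(I)=m_j(I_c)\;m^{\rm eff}_c(I)+\text{negligible}.
\label{rule}
\ee

To prove it, we may assume that $j\ge p_c$ and that all sites of $(j,q_c]$ lie at
least $3\Delta$ above the valley. Indeed, a rise never falls by more than
$\Gamma$, so either this condition or its mirror image holds. The $a$-mass $A'$ of
$(j,q_c]$ is then negligible relative to $A_c$. If $j>q_c$ we have $A'=0$, and the
$a$-mass of $(q_c,j]$ is negligible relative to both $A_c$ and $A_{c+1}$. On
$[p_c,j]$ the walk never falls by more than $\Gamma+\Delta$. Let $B'$ be the
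$b$-mass of $[p_c,j)$, and put $u_0=e^{-\Gamma-2\Delta}$. Let $G_e$ and $\Phi_e$ be
the functions of the effective spin $c$. All effective couplings are at most
$e^{-\Gamma-3.9\Delta}$, so $\epsilon_i/u_0$ is negligible for the poles of $G_e$.

For $u\le u_0$ we apply (i) to every segment, treating $[p_c,j]$ and the rest of
the segment of $j$ as separate pieces. This gives
\be
G\approx uB'+G_e,\qquad\Phi\approx\big(uA'+1/\hat\Phi\big)^{-1},\qquad
\hat\Phi=\Phi_e-uB'.
\label{low}
\ee
For $u\ge u_0$, property (ii) shows that $\Phi$ and $G$ are $\approx$ their values
in $I_c$. It also shows that $G\approx G_N$, the function obtained by setting
$b_{s_c}=\infty$. This function has the form $G_N=1/(uA_N)+G_h$. Here
$A_N\approx A_c$ is the $a$-mass of $(s_c,j]$, and $G_h$ is a sum of the type
(\ref{poles}) which does not depend on $I$. From the $u^3$ coefficient of the
denominator of $G_N$, the poles of $G_h$ satisfy
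\[
\sum_i\epsilon_i^{-2}=A_N^{-1}\sum_{s_c<l\le l'<l''\le j}a_lb_{l'}a_{l''}
\le2\ell^2e^{2\Gamma+2.2\Delta}.
\]
For the inequality we bound $b_{l'}a_{l''}$ if $l'\ge p_c$, and $a_lb_{l'}$
otherwise. Thus $u_0/\epsilon_i$ is negligible for these poles.

For $u\ge u_0$ we have $G_e\approx1/(uA_c)$, and hence $G\approx G_h+G_e$.
Comparing with (\ref{low}) at $u=u_0$, we see that $G_h-uB'$ is negligible
relative to $uB'+G_e$ at that frequency. This persists for $u<u_0$, since $G_h/u$
is then constant up to a negligible relative error, while $G_e/u$ grows as $u$
decreases. So $G\approx G_h+G_e$ at all frequencies. By the stability statement
after (\ref{D}) we may replace $G$ by this sum.

The matrix $Q$ now has a block $h$ and a block $e$. By (\ref{D}), an entry between
the blocks is at most $\frac2\pi\int\sqrt{D_{ii}D_{i'i'}}\,du$. Splitting the
integral at $u_0$ and using the Schwarz inequality shows that it is negligible.
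Up to negligible terms, therefore, $m_j=\det(1-Q_{hh})\det(1-Q_{ee})$, only
$u\ge u_0$ contributes to $Q_{hh}$, and only $u\le u_0$ contributes to $Q_{ee}$.

In $Q_{hh}$ the denominator is $\approx\Phi+G_N$, so the first determinant is
independent of $I$ up to a negligible term. In $Q_{ee}$ the denominator is
$\approx\Phi+uB'+G_e$. Replacing $\Phi$ by $\hat\Phi$ changes
$G_e/(\Phi+uB'+G_e)$ by at most $uA'G_e\le A'/A_c$, apart from the error in
(\ref{low}). It turns the denominator into $\Phi_e+G_e$, so the second determinant
is $m^{\rm eff}_c(I)$. Finally, in $I_c$ the peak is about $2\Delta$ or more above
every site left of the valley. Hence $m^{\rm eff}_c(I_c)\approx1$ by
(\ref{bounds}). This identifies the first determinant as $m_j(I_c)$ and proves
(\ref{rule}).

Now we iterate the rule. We shall check below that both models have the following
structure. For each large {\it level} $n$ there is a decomposition as above, with
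$\Gamma_n\asymp\Delta_n\asymp\theta^n$. A valley is always the first minimum
between its peaks, and a peak the last maximum between its valleys. Every segment
is either {\it short}, of height exactly $\Gamma_{n+1}$, or {\it long}, of height
at least $\Gamma_{n+1}+6\Delta_{n+1}$. Two short rises in the same rise of level
$n+1$ are separated by a long rise. Moreover $S-S^0=\delta l+O(\ln\ell)$ on an
interval of length $\ell$, up to a constant. Our assumptions on $S-S^0$ then hold
as long as $\delta\Lambda^n/\theta^n$ is below a small constant.

An interval of the sequence splits into a bounded number of substituted letters of
each level. This gives the usual bound $|S^0_l-S^0_{l'}|\le C|l-l'|^\omega$. By
primitivity the runs of letters of equal sign are bounded. So the segments have
lengths $\asymp\Lambda^n$, the ends of $I_c$ are at a distance $\asymp\Lambda^n$
from the core, and negligible terms are $O(e^{-\theta^n/C})$.

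An extremum of level $n+1$ is also one of level $n$. A rise $\cal C$ of level
$n+1$ therefore consists of rises and short falls of level $n$, and it contains a
long rise. The two falls of level $n$ adjoining it are long, by our choice of
extrema. They contain the ends of $I_{\cal C}$, which is thus admissible at level
$n$.

We evaluate $f_c=m^{\rm eff}_c(I_{\cal C})$ for $c\subset\cal C$ from
(\ref{bounds}). The peak of a long rise is higher than all earlier peaks, and than
the left margin of $I_{\cal C}$, by more than $\Delta_{n+1}$. So its $B_c$
dominates all earlier $B$'s, and likewise its $A_c$ dominates all later $A$'s.
Thus $f_c\approx1$. For a short rise, $B_{c-1}$ belongs to a long rise or to the
boundary, so $\sum_{c'<c}B_{c'}\approx B_{c-1}$. Similarly
$\sum_{c'>c}A_{c'}\approx A_{c+1}$. The lower bound (\ref{bounds}) then agrees
with the upper bound obtained by fixing the spins $c\pm1$, and
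\be
f_c\approx F\big(\sqrt{B_c/B_{c-1}}+\sqrt{A_c/A_{c+1}}\,\big)\qquad
\text{(short rise)}.
\label{tie}
\ee
A ratio taken across a long fall is negligible. A ratio taken across a short fall
is not, and we call this situation a {\it tie}.

Let $M_c$ be the sum of $m_j(I_c)$ over the core of $c$. The core of $\cal C$
contains the cores of the rises $c\subset\cal C$. Its other sites lie on falls of
level $n$. They contribute negligibly by the upper bound (\ref{bounds}), applied to
the part of the fall inside $I_{\cal C}$. Hence (\ref{rule}) gives
\be
M_{\cal C}=\sum_{c\subset\cal C}f_cM_c+O(e^{-\theta^n/C}).
\label{rec}
\ee
At a starting level $n_0$, the lower bound (\ref{bounds}) at $j=p_c$ gives
$M_c\ge e^{-Cn_0}$ for small $\delta$. We fix $n_0$ so large that this far exceeds
the sum of all later errors. Every $\cal C$ contains a long rise, so half of this
lower bound persists at all levels. The errors in (\ref{rec}) are therefore
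summable relative errors.

Consequently $M_c$ is $\asymp$ the total {\it weight} of the rise $c$, defined as
follows. At level $n_0$ every bond of a rise has weight 1 and every bond of a fall
has weight 0. In passing to the next level, the weights on a long rise are kept.
Those on a short rise are multiplied by (\ref{tie}) if it lies in a rise of the
next level, and by 0 otherwise.

Suppose that all rises of level $n$ have weight $\asymp W_n$, as will be the case.
Take first $\delta=0$. If $\Lambda^n$ is a small multiple of $L$, the interval
$[j-L,j+L]$ contains $I_c$ for every $j$ in the core of $c$. If it is a large
multiple, the interval is contained in $I_c$. Monotonicity in $I$ then gives
\be
\big[m_j([j-L,j+L])\big]_{\rm av}\asymp W_n/\Lambda^n,\qquad\Lambda^n\asymp L .
\label{mL}
\ee

For $\delta>0$ let $n$ be the last allowed level, so that
$\delta\Lambda^n\asymp\theta^n$. Monotonicity again gives the upper bound
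$CW_n/\Lambda^n$. For the lower bound, drop all $b_l$ to the right of $I_c$ and
all $a_l$ to its left. This lowers $m_j(\mathbb Z)$ and amounts to enlarging the
end masses of $I_c$. Put $R_c=\sum_{l>q_{c-1}}a_l$. By (\ref{rule}) and
(\ref{bounds}), the core of $c$ keeps a fixed fraction of $M_c$ whenever
$R_{c+1}\le R_c/2$. Over a distance $\tau$ the walk $S$ gains at least
$\delta\tau-C\tau^\omega$. This exceeds $\delta\tau/2$ beyond a fixed number $N$ of
rises. So $R_{c+N}/R_c\le C\delta^{-1}e^{-\theta^n/C}<2^{-N}$ for small $\delta$,
and at least one rise in every $N$ has $R_{c+1}\le R_c/2$. Thus
\be
\big[m_j(\mathbb Z)\big]_{\rm av}\asymp W_n/\Lambda^n,\qquad
\Lambda^n\asymp\delta^{-1/(1-\omega)} .
\label{md}
\ee

In both models we shall find that $W_n$ grows by a factor $z$ per level while
$\Lambda^n<1/\delta$, and by a larger factor $z_\infty$ afterwards. Then
(\ref{mL}) and (\ref{md}) prove (\ref{defs}), with
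\be
x_m=1-\frac{\ln z}{\ln\Lambda},\qquad
\beta=x_m+\frac{\omega}{1-\omega}\Big(1-\frac{\ln z_\infty}{\ln\Lambda}\Big).
\label{exps}
\ee

Next we solve the four-letter model (\ref{seven}). By a letter of level $n$ we
mean the word grown from one letter by $n$ substitutions. Put
$v=\frac12\ln(\lambda_1\lambda_2)>0$. At $\delta=0$ the increments of $S$ across
$\bf A$ and $\bf B$ obey $H'_A=2H_A+H_B$ and $H'_B=H_A+2H_B$. At level $n$ they
are therefore
\[
H_A=3^nv-\tfrac12\ln r,\qquad H_B=3^nv+\tfrac12\ln r .
\]
Let $S^0$ have the steps $+v$ for unbarred letters and $-v$ for barred ones. The
remainder contributes $\pm\frac12\ln r$ for a letter of any level, so it is
$O(\ln\ell)$.

On an unbarred letter $S^0$ passes through the heights $0,1,2,1,2,1,2,3$, in units
of $\Gamma_n=3^{n-1}v$. By induction it stays strictly between its end values and
never falls by more than $\Gamma_n$. The segments are thus the runs of barred or
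unbarred letters, which contain 1, 2 or 4 letters. Single letters are short and the
other runs are long. The only short rise in an unbarred letter is the central
$\bf B$ of ${\bf\bar AB\bar A}$, and this block has long rises on both sides. This
verifies the required structure.

Every peak has the same surroundings, namely ${\bf A\bar A}$ at level $n-1$, and
every valley has the surroundings ${\bf\bar AA}$. Outside these the adjoining
segments are at least $\Gamma_n$ away from the extremal height and contribute
negligibly to $B_c$ or $A_c$. The two square roots in (\ref{tie}) are therefore
both $\approx\exp(H_B-H_A+2\delta\,7^n)$. Each unbarred letter contains four
letters in long rises and one short rise, so its weight obeys
\be
W_{n+1}=\big[4+F\big(2re^{2\delta7^n}\big)\big]W_n .
\ee
The bracket is $4+F(2r)+O(\delta7^n)$ for $\delta7^n\le1$, and
$5-O(e^{-\delta7^n})$ afterwards. Both corrections have sums bounded uniformly in
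$\delta$. Thus $z=4+F(2r)$ and $z_\infty=5$, and (\ref{exps}) gives (\ref{res7}).
As $r$ varies, $x_m$ takes every value between $1-\log_75=0.173$ and
$1-\log_74=0.288$. Hence {\it one relevant sequence produces a continuum of
universality classes}. The reason is the eigenvalue 1 of the substitution. It
hardly affects the height of the walk, but it fixes the ratio of tied couplings at
every scale.

Finally, we consider the $k$-general chains, where $\Lambda=2$,
$\theta=2\cos(\pi/k)$ and $S^0$ is the walk at $\delta=0$. Put
$\kappa=\lfloor k/2\rfloor$. Label the letters from the middle of the alphabet by
$\pm1,\dots,\pm\kappa$, together with $0$ for odd $k$; positive labels carry the
coupling $\lambda$. The rule becomes $\pm i\to\pm(i+1),\pm(i-1)$, with $\kappa+1$
read as $\kappa$. For even $k$ it has $\pm1\to\pm2,\mp1$, and for odd $k$ it has
$0\to-1,+1$.

In units of $\ln\lambda$, the heights of the letters obey
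$H_i^{n+1}=H^n_{i+1}+H^n_{i-1}$. By induction they are nondecreasing in $i$.
Expand the initial values $H_i^0=1$ in sine waves of wave numbers
$t_\mu=(2\mu-1)\pi/k$, $\mu=1,\dots,\kappa$. For $e_n=H_1^n$ this gives
\[
e_n=\frac4k\sum_\mu\cos^2\frac{t_\mu}2\,(2\cos t_\mu)^n\quad(k\text{ odd}),\qquad
e_n=\frac2k\sum_\mu(2\cos t_\mu)^n\quad(k\text{ even}).
\]
So there are {\it flat} letters, of height zero. They are the letter 0 at every
level for odd $k$, and the letters $\pm1$ at odd levels for even $k$. For even $k$
we use only the odd levels for the decomposition, so that the next level after $n$
is $n+2$.

A flat letter $Z_n$ is either a {\it dip} $\vee_n$, which starts downwards, or a
{\it bump} $\wedge_n$, which starts upwards. From now on we call the other letters
positive or negative according to the direction of the walk, and measure heights
in units of $|\ln\lambda|$. For $k\ge5$ the rule gives, for each kind of flat
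letter that occurs,
\be
\vee_{n+2}=N_{n+1}P_{n+1}\quad\text{or}\quad\wedge_{n+2}=P_{n+1}N_{n+1},\qquad
P_{n+1}=P'_nZ_n,\quad N_{n+1}=N'_nZ_n .
\label{grammar}
\ee
Here $Z_n$ is of the same kind as the letter on the left. The letter $P'_n$
consists of two positive letters, the second being $P_{n-1}$, and $N'_n$ consists
of two negative letters, the second being $N_{n-1}$. All remaining letters split
into two letters of their own sign. In particular, both neighbours of a flat letter
are non-flat.

The depth of a flat letter obeys $d_{n+2}=e_{n+1}+d_n$. Since
$e_{n+1}=H_2^n=H_3^{n-1}+H_1^{n-1}\ge2e_{n-1}$, we have $d_n<e_{n+1}$. Moreover
\be
e_{n+1}/d_n\to\theta^2-1>1\qquad(k\ge5).
\label{margin}
\ee
So every non-flat letter is higher than all flat letters of lower levels, and at
large levels by a fixed factor.

Induction on (\ref{grammar}) now gives the shapes. On a positive letter the walk
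stays strictly above its starting height. It never falls by more than the depth of
the largest flat letter inside. Its last maximum is at its end, unless it ends with
a bump, in which case it is at the top of the largest such bump. Negative letters
are the mirror images. A flat letter consists of a down piece and an up piece, each
of height $d_n$, whose backward moves are those of smaller flat letters.

The segments of level $n$ therefore correspond to the runs of pieces of equal
direction, a non-flat letter counting as one piece. An extremum between two letters
lies in the left one, possibly at its end. A run consisting only of a piece of a
flat letter is short, with height exactly $d_n$. Every other run is long, by
(\ref{margin}). For the letters $\pm1$ at odd $k$ this is because they either share
a run with a letter of height at least $e_{n+1}$, or form a flat letter of depth
$d_{n+1}$.

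A short rise occurs in four patterns, which we denote by the signs of the
neighbouring letters. In $(-\vee-)$ and $(-\wedge-)$ it lies between long falls,
and its weight is removed. In $(+\vee-)$ and $(-\wedge+)$ it is tied to a short
fall, beyond which there is a long rise. This verifies the required structure.

In $(+\vee-)$ the two tied peaks lie at the ends of $P'_n$ and of $\vee_n$, a
distance $2^n$ apart. Both are preceded by $P_{n-1}$. Both are followed by the
extreme negative letter of level $n-\kappa$, with which every letter that starts
downwards begins. By (\ref{margin}), outside these common surroundings the
adjoining segments are lower by an amount of order $\theta^n$. Hence
$B_c/B_{c-1}\approx e^{2\delta2^n}$. The same argument applies to $A_c/A_{c+1}$ in
$(-\wedge+)$. In both cases (\ref{tie}) gives the factor
\be
g_n=F\big(e^{\delta2^n}\big).
\ee
It equals $1/\sqrt2+O(\delta2^n)$ for $\delta2^n\le1$, and $1-O(e^{-\delta2^n})$
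afterwards.

Let $[X]_\pm$ be the weight in a letter $X$ when the next letter starts upwards
($+$) or downwards ($-$), after all flat letters of lower levels have been treated.
By the position of the extrema it depends on nothing else. It vanishes for a
negative letter followed by a downward start. If $X=X'X''$ with $X''$ non-flat,
then $[X]_\pm=[X']_{{\rm sign}X''}+[X'']_\pm$. For the letters that end with a flat
letter, the four patterns give
\begin{align}
Z=\vee:\quad&[P_{n+1}]_+=[P'_n]_-+[\vee_n]_+,\qquad
[P_{n+1}]_-=[P'_n]_-+g_n[\vee_n]_-,\qquad[N_{n+1}]_+=[\vee_n]_+,\nonumber\\
Z=\wedge:\quad&[P_{n+1}]_\pm=[P'_n]_++[\wedge_n]_\pm,\qquad
[N_{n+1}]_+=g_n\big([N'_n]_++[\wedge_n]_-\big)+[\wedge_n]_+-[\wedge_n]_- .
\label{table}
\end{align}
In the last relation the short rise consists of the tail of $N'_n$ and the up piece
of the bump. The rest of the weight of the bump belongs to the following long rise.

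Since $P'_n$ and $\vee_n$ have the same last letter,
$[P'_n]_+-[P'_n]_-=[\vee_n]_+-[\vee_n]_-$. Likewise
$[N'_n]_+=[\wedge_n]_+-[\wedge_n]_-$. Inserting this in (\ref{table}) and using
(\ref{grammar}), we find the same closed relations for dips and bumps:
\be
[P_{n+1}]_+=[P'_n]_++[Z_n],\qquad[Z_{n+2}]=[P_{n+1}]_++g_n[Z_n],
\ee
where $[Z]$ stands for $[\vee]_-$ or $[\wedge]_+$.

We arrange these weights on a line $y_0,\dots,y_k$. For odd $k$, $y_i=y_{k-i}$ is
the weight $[X]_+$ of the $i$th positive letter, and $y_0=y_k=[Z]$. For even $k$,
the weight of the $i$th positive letter at level $n$ is $y^n_i$ if $n-i$ is odd and
$y^n_{k+1-i}$ if $n-i$ is even, while $y_0=[\vee]_-$ and $y_k=[\wedge]_+$. In both
cases
\be
y_i^{n+1}=y^n_{i+1}+y^n_{i-1}\quad(0<i<k),\qquad
y_0^{n+2}=y_1^{n+1}+g_ny_0^n,\qquad y_k^{n+2}=y_{k-1}^{n+1}+g_ny_k^n .
\label{line}
\ee
For constant $g_n=g$ the system has the solution $y_i^n=z^n\cos[\varphi(i-k/2)]$
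with $z=2\cos\varphi$, provided that
\be
\cos\frac{(k+4)\varphi}2+(1-g)\cos\frac{k\varphi}2=0 .
\label{g}
\ee
For $0<g\le1$ the smallest positive root lies in $[\pi/(k+4),\pi/(k+2))$, so this
solution is positive. The actual weights are positive too, and (\ref{line}) has
nonnegative coefficients. They therefore stay between two multiples of this
solution. The deviations of $g_n$ from $1/\sqrt2$, and later from 1, have bounded
sums and change only the constants.

It remains to pass from the $y$'s to the weights of the rises. Any other bracket is
at most one of the $y$'s plus the weight of a flat letter of level at most $n+1$.
Here $[\wedge]_-\le[\wedge]_+$, and $[\vee_{n+2}]_+=[\vee_n]_++y_1^{n+1}$ is a
geometric sum. A rise meets a bounded number of letters, which gives the upper
bound. Conversely, every rise contains a long rise of the preceding level, and with
it the weight of a positive letter. By (\ref{table}) this is at least the weight
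$[X]_+$ of the first quarter of that letter. So all rises have weight
$\asymp y^n$.

We conclude that $z=2\cos\varphi_k$, from (\ref{g}) with $g=1/\sqrt2$, and that
$z_\infty=2\cos[\pi/(k+4)]$, from $g=1$. Equation (\ref{exps}) now gives
(\ref{resk}). For $k=5$ the exponents are $x_m=0.110$ and $\beta=0.314$, and for
$k=6$ they are $x_m=0.087$ and $\beta=0.364$. The argument does not cover the
Rudin-Shapiro chain itself, since the limit in (\ref{margin}) equals 1 for $k=4$.

To summarize, we have proved a decimation rule for the magnetization and used it to
find the bulk exponents of two classes of relevantly aperiodic chains, at any
strength of the modulation. The exponents are controlled by ties, which leave a
spin only partly aligned with its cluster at every scale. In the $k$-general chains
each tie costs the universal factor $1/\sqrt2$. In the four-letter chain the factor
depends on the couplings, and we know of no earlier relevant sequence with
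continuously varying $x_m$. Away from the critical point the ties are broken at the
length $1/\delta$, well before the hierarchy ends at $\delta^{-1/(1-\omega)}$. Since
$z_\infty>z$, this gives $\beta<x_m/(1-\omega)$ in all the chains considered. For
$k=5$, for example, $\beta/x_m=2.85$. This equals neither $1/(1-\omega)=3.27$ nor
the exponent $4/(5-4\omega)=1.80$ which was extracted from the surface
magnetization in Refs.~\cite{ikr,ikrlong}.

\begin{thebibliography}{99}
\bibitem{fisher} D. S. Fisher, Phys. Rev. Lett. {\bf 69}, 534 (1992);
Phys. Rev. B {\bf 51}, 6411 (1995).
\bibitem{ma} S.-K. Ma, C. Dasgupta and C.-K. Hu, Phys. Rev. Lett. {\bf 43},
1434 (1979).
\bibitem{luck} J. M. Luck, J. Stat. Phys. {\bf 72}, 417 (1993).
\bibitem{marginal} F. Igl\'oi and L. Turban, Phys. Rev. Lett. {\bf 77}, 1206
(1996).
\bibitem{ikr} F. Igl\'oi, D. Karevski and H. Rieger, Eur. Phys. J. B {\bf 1},
513 (1998), cond-mat/9707185.
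\bibitem{ikrlong} F. Igl\'oi, D. Karevski and H. Rieger, Eur. Phys. J. B
{\bf 5}, 613 (1998).
\bibitem{ofv} F. J. Oliveira Filho, M. S. Faria and A. P. Vieira, J. Stat. Mech.
(2012) P03007, arXiv:1112.5141. For the decimation of blocks of equal couplings
see also A. P. Vieira, Phys. Rev. B {\bf 71}, 134408 (2005).
\bibitem{lsm} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407
(1961).
\bibitem{chm} D. Chelkak, C. Hongler and R. Mahfouf, {\it Magnetization in the
zig-zag layered Ising model and orthogonal polynomials}, arXiv:1904.09168,
Theorem 1.1.
\bibitem{gk} F. R. Gantmacher and M. G. Krein, {\it Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, 2002),
Supplement II.
\bibitem{dmf} P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E {\bf 59},
4795 (1999).
\end{thebibliography}

\end{document}
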